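# Acyclic and star colourings below the local lemma bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every graph of maximum degree $\Delta$ has an acyclic colouring with $o(\Delta^{4/3})$ colours and a star colouring with $o(\Delta^{3/2})$ colours. Thus the upper bounds of Alon, McDiarmid and Reed (1991) and of Fertin, Raspaud and Reed (2004) do not have the correct order. More generally, let $H$ be a connected bipartite graph with $m$ edges. We show that the bound $O(\Delta^{m/(m-1)})$ for colouring without a two-coloured $H$ is tight only when $H$ is a star, which solves a problem of Chuet. For every other $H$ whose two sides have different sizes, the true order is $(\Delta^m/\log\Delta)^{1/(m-1)}$. Among triangle-free graphs, this is the true order for every $H$ that is not a star.

## 1. Introduction

Let $\mathcal F$ be a family of connected bipartite graphs whose smallest member has $m\ge2$ edges. Let $\chi_{2,\mathcal F}(G)$ be the least number of colours in a proper colouring of $G$ with no two-coloured member of $\mathcal F$. Let $\chi_{2,\mathcal F}(\Delta)$ be its maximum over graphs of maximum degree at most $\Delta$. The family of even cycles gives acyclic colouring ($m=4$), and the four-vertex path gives star colouring ($m=3$).

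The best previously known general bounds are
$$\Omega\big((\Delta^m/\log\Delta)^{1/(m-1)}\big)\le\chi_{2,\mathcal F}(\Delta)\le O\big(\Delta^{m/(m-1)}\big).\tag{1}$$
Alon, McDiarmid and Reed [2] proved these for acyclic colouring, in response to a question of Erdős. Fertin, Raspaud and Reed [6] proved them for star colouring, and Aravind and Subramanian [3, 4] proved them in general. Later work, such as [7, 14], improved the constants.

The upper bound is tight when $K_{1,m}\in\mathcal F$, by a construction of Alon [10]. The order of $\chi_{2,H}(\Delta)$ was not known for any $H$ other than a star. Chuet [5] asked whether the upper bound is always tight, singling out star colouring. Logarithmic savings were known for graphs that exclude certain bipartite subgraphs, by work of Chuet [5] and of Lu, Ying and Song [13].

**Theorem 1.** Fix $m\ge3$. Every graph of maximum degree at most $\Delta$ has a proper colouring with $o(\Delta^{m/(m-1)})$ colours in which every connected two-coloured subgraph with at least $m$ edges is a $K_{1,m}$.

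Hence the upper bound in (1) is tight if and only if $K_{1,m}\in\mathcal F$. In particular, the acyclic chromatic number is $o(\Delta^{4/3})$ and the star chromatic number is $o(\Delta^{3/2})$.

**Theorem 2.** Each of the following quantities is $\Theta\big((\Delta^m/\log\Delta)^{1/(m-1)}\big)$.

(a) $\chi_{2,H}(\Delta)$, where $H$ is connected and bipartite, has $m$ edges, is not a star, and has sides of different sizes.

(b) The maximum of $\chi_{2,\mathcal F}(G)$ over triangle-free graphs $G$ of maximum degree at most $\Delta$, where $K_{1,m}\notin\mathcal F$.

Part (a) includes every tree with an even number of edges other than a star. Part (b) includes acyclic and star colouring. For these two parameters on unrestricted graphs, the exact order remains open, and our proof of Theorem 1 gives no useful rate.

**Outline.** A first colouring splits $G$ into parts (Section 3). We then recolour the parts in rounds. A set $A$ must not become monochromatic if an earlier monochromatic set forms a copy of $H$ with it. We arrange that the sets forbidden in any one part form a random hypergraph with *exactly independent* edges. Such a hypergraph can be coloured greedily with a logarithmic saving, even when its codegrees are large (Section 4). Sections 5 and 6 construct the forbidden sets.

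Several ingredients are classical. We use the special sets of [2, 4, 5], preliminary random partitioning [1], greedy colouring of random graphs [8], and Johansson's martingale weights [11].

## 2. Three tools

The first is a standard moment bound. We view partial functions as sets of pairs.

**Lemma 3.** Let $\sigma$ be a random function between finite sets. Give each value $c$ a number $\pi(c)\ge0$, and put $\pi(Z)=\prod_{(v,c)\in Z}\pi(c)$. Suppose $\mathbb P(Z\subseteq\sigma)\le\pi(Z)$ for all $Z$. Let $X=\sum_{|Z|\le h}x_Z\mathbf 1[Z\subseteq\sigma]$, where $x_Z\ge0$ and
$$\sum_Zx_Z\pi(Z)\le\mu,\qquad \sum_{Z\supseteq Z'}x_Z\pi(Z\setminus Z')\le\beta\quad\text{for all }Z'\ne\emptyset .$$
Then $\mathbb EX^t\le(\mu+(ht)^h\beta)^t$. In particular, $X>2(\mu+(ht)^h\beta)$ has probability at most $2^{-t}$.

*Proof.* Expand $X^t$ and choose $Z_1,\dots,Z_t$ in turn. Each meets the union of its predecessors in the empty set or in one of at most $(ht)^h$ nonempty sets. ∎

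The second is a form of the local lemma, in the spirit of [9].

**Lemma 4.** Consider finitely many bad events, each depending on some of a collection of independent finite-valued variables. A *cylinder* is an event prescribing at most $s$ variables. Suppose the indicator of each bad event is at most a nonnegative combination of cylinder indicators, and call the expectation of this combination its *cost*. If the bad events depending on any one variable have total cost at most $1/(4s)$, then all bad events can be avoided.

*Proof.* Let $\overline{\mathcal S}$ be the event that a set $\mathcal S$ of bad events is avoided. We show by induction on $|\mathcal S|$ that $\mathbb P(\overline{\mathcal S})>0$ and $\mathbb P(E\mid\overline{\mathcal S})\le2\mathbb P(E)$ for all cylinders $E$.

Conditional on avoiding a proper subset of $\mathcal S$, each bad event has probability at most twice its cost. This gives positivity. Let $\mathcal S'\subseteq\mathcal S$ consist of the events not involving the variables of $E$. Then $\mathbb P(\overline{\mathcal S}\mid\overline{\mathcal S'})\ge1/2$, so $\mathbb P(E\mid\overline{\mathcal S})\le2\mathbb P(E\mid\overline{\mathcal S'})=2\mathbb P(E)$. ∎

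The third is *compensation*. For a bounded nonnegative adapted process $Y$, let $\hat Y$ have the same initial value, and put
$$\hat Y(s+1)=\hat Y(s)\,\frac{Y(s+1)}{\mathbb E_sY(s+1)}\qquad(0/0=1),\tag{2}$$
where $\mathbb E_s$ is expectation given the past. Then $\hat Y$ is a martingale. Also $\hat Y\le Y$ for as long as $\mathbb E_sY(s+1)\ge Y(s)$ has held at every step. If several processes take conditionally independent steps, the product of their compensated versions is a martingale.

## 3. The first colouring

Fix $m\ge3$ and a family $\mathcal H$ of connected bipartite graphs with exactly $m$ edges, none of them a star. Their sides have between $2$ and $m-1$ vertices. Fix an integer $\ell\ge1$, let $1\le\lambda\le\log\Delta$, and put
$$k=(\Delta^m/\lambda)^{1/(m-1)},\quad p=\Delta/k,\quad q=\lfloor\Delta^{1/(10m^2\ell)}\rfloor,\quad K=\lceil k/q\rceil,\quad \varepsilon=\tfrac1{20m},\quad R=\lceil q^{\varepsilon/3}\rceil.$$
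Thus $kp^m=\lambda$ and $p=\Delta^{-1/(m-1)+o(1)}$. Implied constants depend only on $m$ unless indicated. The graph $G$ has maximum degree at most $\Delta$, which is large in terms of all fixed parameters.

Write $N^\cap(S)$ for the common neighbourhood of $S$. Call $S$ *crowded* if $2\le|S|\le m$ and $|N^\cap(S)|>Ckp^{|S|}$, where $C=100m3^m$. Minimal crowded sets are *special*. By double counting, at most $|N^\cap(U)|\Delta^{s-|U|}/(Ckp^s)$ crowded $s$-sets contain a given nonempty $U$. Therefore:

**(C1)** At most $k^{s-|U|}$ special $s$-sets contain $U$, and at most $k^{s-1}/C$ contain a given vertex.

A *conflict* is a pair $\{A,B\}$ of independent sets, neither containing a special set, that form the two sides of a copy of a member of $\mathcal H$.

**(C2)** A nonempty set $U$ lies in $O(k^{n-|U|})$ conflicts with $n$ vertices, and in $O(pk^{n-|U|})$ of them if $|U|<n$. It lies within one side of $O(\lambda k^{n-|U|-1})$ of them.

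To see this, embed the remaining vertices so that each has $j\ge1$ previously embedded neighbours. These neighbours are not crowded, so there are at most $Ckp^j$ choices. The exponents $j$ sum to the number of edges not inside $U$.

We shall choose $\phi:V(G)\to[K]$ and $\tau:V(G)\to[R]$. The classes of $\phi$ are *parts*, and $\tau(v)$ is the *time* of $v$. Split $[K]$ in advance into $R$ nearly equal ordered *rounds*.

A special set is *present* if it lies in a part. A conflict is present if each side lies in a part. A present special set is *regular* if its vertices have distinct times. A present conflict is regular if the times within each side are distinct and the sides lie in different rounds. Other present special sets and conflicts are *irregular*.

Let $\Gamma$ be the graph whose edges are the regular conflicts. Its vertices, called *nodes*, are their sides. Write $N(A)$ for a neighbourhood in $\Gamma$. Obtain $\Gamma^*$ by adding an *overlap edge* between any two distinct intersecting nodes. Give each set $A$ the weight
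$$w_A=3^mq^{1-|A|}.$$

In a vertex-weighted graph, let $\bar e(X)=\sum w_xw_y$, summed over ordered non-adjacent pairs in $X$, with $x=y$ allowed. Let $\psi$ be a positive function. A set is *$(\psi,\eta_0)$-loose* if, for every $\eta\in\{1,\frac12,\frac14,\dots\}$ with $\eta\ge\eta_0$, each subset $X$ of weight at least $\eta$ has $\bar e(X)\ge\psi(\eta)$.

**Lemma 5.** We can choose $\phi,\tau$ with the following properties. Sums are over present conflicts and present special sets.

**(F1)** $\phi$ is proper, and no colour appears $m+1$ times in a neighbourhood of $G$.

**(F2)** For every nonempty $U$ and every round $r$,
$$\sum_{(A,B):\,U\subseteq A,\ B\text{ in round }r}q^{|U|-|A|}w_B=O(\lambda/R),\qquad \sum_{S\supseteq U}q^{|U|-|S|}=O(1).$$
If $|U|=1$, the second sum is at most $3^{-m}/40$.

**(F3)** For every $v$, the irregular terms contribute $O(\lambda/R)$ to $\sum_{(A,B):v\in A}q^{1-|A|}w_B+\sum_{S\ni v}q^{1-|S|}$.

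**(F4)** Two vertices in different parts lie together in at most one present conflict. If a walk in $\Gamma^*$ of length at most $\ell$ has both ends in one part and uses no overlap edge in that part, then its ends are equal.

**(F5)** If $\lambda$ and $\eta_0$ are fixed, every neighbourhood in $\Gamma$ is $(\psi,\eta_0)$-loose, where $\psi$ depends only on $m$ and $\lambda$.

*Proof.* Choose the pairs $(\phi(v),\tau(v))$ independently and uniformly. We apply Lemma 4 with $s=\lceil\log^3\Delta\rceil$.

*Properties (F1) and (F4).* Let $Z$ be a single vertex, or the vertex set of a connected family of at most $2\ell$ conflicts. Let $x\notin Z$ have a neighbour in $Z$. It is a bad event that the family is present and $\phi(x)\in\phi(Z)$.

Build such a family from a prescribed vertex, one conflict at a time. Suppose the next conflict has $n$ vertices and meets the previous vertices in $U$. Its conditional probability of being present is at most $K^{-(n-|U|-1)}$ if $U$ lies in one side, and at most $K^{-(n-|U|)}$ otherwise. By (C2), each step multiplies the expected count by $O_\ell(\lambda q^m)$. So the bad events involving a given vertex, as $x$ or in $Z$, have total probability
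$$O_\ell\big((\lambda q^m)^{2\ell}\Delta/K\big)=\Delta^{-\Omega(1)}.$$
It is also bad for $m+1$ vertices with a common neighbour to have the same colour. These events have total probability $O(\Delta^{m+1}/K^m)=\Delta^{-\Omega(1)}$ at each vertex.

Avoiding these events gives (F1). Since copies of members of $\mathcal H$ are connected, it also gives the following.

$(*)$ If $Z$ is the vertex set of a connected family of at most $2\ell$ present conflicts, then every present conflict that meets $Z$ and uses only colours of $\phi(Z)$ is contained in $Z$.

The first assertion of (F4) follows. For the second, we may assume that the interior of the walk avoids the part $P$ in question. List the conflicts traversed, inserting at each interior node a present conflict with that node as a side. We get at most $2\ell$ conflicts $e_1,e_2,\dots$, and consecutive ones share a vertex outside $P$.

Let $e_i,e_j$ be successive members having a side in $P$. By $(*)$, $e_j\subseteq e_i\cup\dots\cup e_{j-1}$. So the side of $e_j$ in $P$ is contained in that of $e_i$. By symmetry these sides are equal, and hence so are the ends of the walk.

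*Properties (F2) and (F3).* For each possible colour of $U$, regard the first sum in (F2) as a polynomial in the variables outside $U$. The term for $(A,B)$ involves $n'=|A\setminus U|+|B|$ variables and has coefficient $3^mq^{1-n'}$. By (C2), in Lemma 3 each $n'$ contributes
$$O(\lambda k^{n'-1})\cdot(K/R)\cdot q^{1-n'}K^{-n'}=O(\lambda/R)$$
to $\mu$.

To bound $\beta$, prescribe $j\ge1$ variables. Terms in which none of them is in $B$ contribute $O(\lambda q^{-j})$. In the other terms the colour of $B$ is prescribed. They contribute $O(pq^{1-j})$ if $j<n'$, and $O(q^{1-j})$ if $j=n'\ge2$. Thus $\beta=O(\lambda/q)$.

For the second sum, (C1) gives $\beta=O(1/q)$ and $\mu=O(1)$, with $\mu\le3^{-m}/100$ when $|U|=1$. For (F3), fix $\tau(v)$ as well. Irregularity multiplies the means of the unrestricted sums by $O(1/R)$ and does not increase $\beta$.

Take $h=m+1$ and $t=\lceil\log^2\Delta\rceil$, so that $(ht)^h\beta=o(1/R)$. For each polynomial $X$, the bad event $X>2(\mu+(ht)^h\beta)$ has cost at most $2^{-t}$, by expanding $X^t$. Each variable occurs in polynomially many of these events.

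*Property (F5).* Let $\bar\Gamma$ be the graph of all conflicts, with weights $\bar w_B=3^mk^{1-|B|}$ and neighbourhoods $\bar N(\cdot)$. Neighbourhoods have weight at most some $\bar d=O(\lambda)$. We first show that if $X\subseteq\bar N(A)$ has $\bar w(X)\ge\eta/8$, then $\bar e(X)\ge c_1$ in $\bar\Gamma$, for some $c_1=c_1(m,\lambda,\eta)>0$.

The members of $\bar N(A)$, suitably ordered, lie in $O(1)$ boxes $V_1\times\dots\times V_b$. Here each $V_i$ is the common neighbourhood of a subset of $A$, so a box has size $O(\lambda k^{b-1})$. Some box contains $\Omega(\eta k^{b-1})$ tuples representing members of $X$.

Apply Cauchy–Schwarz in each coordinate. It gives $\Omega_{\lambda,\eta}(k^{2b-2})$ pairs of tuples $y,y'$ all of whose $2^b$ coordinatewise mixtures represent members of $X$. These mixtures are independent sets, so $y_iy'_j\notin E(G)$ for $i\ne j$. Since $b\ge2$, the tuples $y,y'$ are not the sides of a connected subgraph. This gives $c_1$.

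We transfer this to $\Gamma$ by a Kleitman–Winston argument [12]. Put $\gamma=c_1/\bar d$ and $J=\lceil\bar d/\gamma\rceil+1$. For $Y\subseteq\bar N(A)$, let
$$\operatorname{Low}(Y)=\{B\in Y:\bar w(Y\setminus\bar N(B))<\gamma\}.$$
Then $\bar e(\operatorname{Low}(Y))<c_1$, so $\bar w(\operatorname{Low}(Y))<\eta/8$.

Consider all sets $Y=\bar N(A)\cap\bar N(B_1)\cap\dots\cap\bar N(B_j)$ with $j\le J$ and $B_i\in\bar N(A)$. It is a bad event that the members of $\operatorname{Low}(Y)$ lying in a part have $w$-weight more than $\eta/3$. Here $\mu\le\eta/8$ and $\beta=O(\lambda/q)$, so the cost is at most $2^{-t}$. Again each variable occurs in polynomially many events. Lemma 4 now lets us avoid all our bad events.

Suppose $X\subseteq N(A)$ has $w(X)\ge\eta$ and $\bar e(X)<\eta^2/(36J)$. Call $B\in X$ typical if $w(X\setminus N(B))\le\eta/(6J)$. The other members have total weight less than $\eta/6$.

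Start with $Y=\bar N(A)$. Repeatedly choose a typical $B\in Y\setminus\operatorname{Low}(Y)$ and replace $Y$ by $Y\cap\bar N(B)$. This is possible $J$ times, since at most $\eta/6+\eta/6+\eta/3$ of the weight of $X$ is unavailable. Each step lowers $\bar w(Y)$ by at least $\gamma$, a contradiction. So $\psi(\eta)=\eta^2/(36J)$ works. ∎

Fix such $\phi$ and $\tau$ from now on.

## 4. The second colouring

A set of nodes is *scattered* if no two of them are joined by a path of at most three overlap edges.

We shall give each node $A$ a random *label* $\xi_A\in[0,1]$, round by round. The labelling is *legal* if, conditional on the history before any round, the labels of each scattered set in that round are independent and uniform. In a legal labelling, the labels of every scattered set are independent and uniform.

**Definition.** A *$\kappa$-scheme* assigns to each node $A$ a number $\alpha_A\in(0,1]$ and a function $a_A$ with values in $[0,1]$. The function depends only on labels from rounds earlier than that of $A$, within $\Gamma^*$-distance $5R$ of $A$. We require:

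**(S1)** $\log(1/\alpha_A)\le\kappa\,w(N(A))$.

**(S2)** For every legal labelling and every set $\mathcal A$ of nodes in one part, $\mathbb E\prod_{A\in\mathcal A}a_A=\prod_{A\in\mathcal A}\alpha_A$.

**(S3)** $a_A=0$ whenever some $B\in N(A)$ in an earlier round has $\xi_B\le b_B$, where
$$b_B=w_B\prod_{\text{nodes }A'\subseteq B}a_{A'}/\alpha_{A'}.$$

**Proposition 6.** There is $c_0=c_0(m)>0$ with the following property. Suppose a $\kappa$-scheme exists, with $\kappa\ge1$ and $\kappa\lambda\le c_0\log q$. Then some map $V(G)\to[2q]$ leaves no present special set monochromatic and no present conflict with both sides monochromatic.

*Proof.* Put $\theta_A=\log(1/\alpha_A)$, and write $\theta(\mathcal A)=\sum_{A\in\mathcal A}\theta_A$. By (S1) and (F2), there is $\Lambda=O(\kappa\lambda)$ with $\Lambda\ge\lambda$ and
$$\sum_{A\supseteq U}\theta_Aq^{|U|-|A|}\le\Lambda\qquad(U\ne\emptyset).\tag{3}$$
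Put $L=12\cdot3^m\Lambda$. Choose $c_0$ so that $(3e^L)^{m+2}\le R^{0.1}$. Call a probability *negligible* if it is $\exp(-\Omega(q^\varepsilon))$. We use Lemma 3 with $h=m+1$ and $t=\lceil q^\varepsilon\rceil$. It says that $X\le2\mu+q^{0.1}\beta$ except with negligible probability.

**Step 1: the process.** At the start of each round, sample independent Bernoulli variables $y_A$ with means $a_A$, for the nodes of that round. Put $f_A=y_A/\alpha_A$. Then colour the vertices of the round from $[q]$ in order of time, with independent choices at each time. Call the colouring $\sigma$.

The *last* vertex of a node or regular special set is the one of greatest time. Let $\mathcal A(v,c)$ be the set of nodes $A$ with last vertex $v$ such that $A-v$ has colour $c$. The colour $c$ is *admissible* at $v$ if $\theta(\mathcal A(v,c))\le L$ and it would not complete a monochromatic regular special set. Put
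$$M(v,c)=\mathbf 1[c\text{ is admissible}]\prod_{A\in\mathcal A(v,c)}f_A\le e^L .$$
If $\sum_cM(v,c)<q/3$, then $v$ *fails* and stays uncoloured. Otherwise it takes colour $c$ with probability $\nu_v(c)$ proportional to $M(v,c)$. Put $\nu_v=0$ on failure. Always $\nu_v(c)\le3M(v,c)/q$. No node with $y_A=0$ becomes monochromatic.

**Step 2: the labels.** We construct legal labels such that, apart from rare failures, a monochromatic node $B$ has $\xi_B\le b_B$.

For $0\le s\le R$, let $B_{>s}$ be the vertices of $B$ with time greater than $s$. For $v\in B_{>s}$, let $\mathcal A_s(v,c)$ consist of the nodes with last vertex $v$ whose vertices outside $B_{>s}$ all have time at most $s$ and colour $c$. Define
$$X_c(s)=\mathbf 1[\sigma\equiv c\text{ on }B\setminus B_{>s}]\prod_{v\in B_{>s}}\Big(\frac3q\,\mathbf 1[\theta(\mathcal A_s(v,c))\le L]\prod_{A\in\mathcal A_s(v,c)}f_A\Big).$$

Consider the step from $s$ to $s+1$. If $B$ has a vertex at time $s+1$, its probability of receiving $c$ is at most its factor in this product.

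For each $u\notin B$ of time $s+1$ in the same part, let $\mathcal A_u$ be the set of nodes that would newly enter the product if $u$ received $c$. These are the nodes containing $u$, with last vertex in $B_{>s+1}$, whose other vertices are in $B_{>s+1}$ or have time at most $s$ and colour $c$. The families $\mathcal A_u$ are disjoint, because times within a node are distinct. Put
$$F_u=\mathbf 1[\theta(\mathcal A_u)\le mL]\prod_{A\in\mathcal A_u}f_A,\qquad D(B,c,s)=\sum_u\nu_u(c)(F_u-1).$$
If $u$ receives $c$ and $\theta(\mathcal A_u)>mL$, then $X_c(s+1)=0$. Hence, given the whole past, including all the $y_A$ of this round,
$$\mathbb E_sX_c(s+1)\le X_c(s)\prod_u\big(1+\nu_u(c)(F_u-1)\big)\le X_c(s)e^{D(B,c,s)}.$$

Put $X(s)=e^{1-s/R}\sum_cX_c(s)$ and $X(-1)=b_B$. The step from $-1$ to $0$ is the sampling of the $y_A$. Since $e\cdot3^{|B|}\le3^m$, we have $\mathbb E_{-1}X(0)\le b_B$. Also $X(R)$ is the indicator that $B$ is monochromatic.

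Apply (2) to $Y=\max(1-X,0)$. If $D(B,c,s)>1/R$ for some $c$, say that $B$ *fails*, and keep $\hat Y$ constant from time $s$ on. Until then $Y$ satisfies the submartingale inequality. So $\hat Y$ is a martingale in $[0,1]$ starting at $1-b$, where $b=\min(b_B,1)$. It ends at $0$ if $B$ is monochromatic and does not fail.

With probability $\hat Y(R)$, choose $\xi_B$ uniformly in $(b,1]$. Otherwise choose it uniformly in $[0,b]$. Then $\xi_B$ is uniform given the earlier rounds.

Each step of $\hat Y$ uses fresh randomness only within the union of the nodes meeting $B$. These unions are disjoint for scattered nodes, so every product of the corresponding martingales is a martingale. Their labels are therefore independent. The labelling is legal, whether or not failures occur.

**Step 3: failures are rare.** Fix a part. By (S2), its variables $y_A$ are, unconditionally, independent Bernoulli variables with means $\alpha_A$. The colouring of the part depends only on them and on fresh randomness. So in this step we may reveal each $y_A$ only at the time of the last vertex of $A$.

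With this order of exposure, vertices of equal time receive conditionally independent colours. Each colour has conditional probability at most $3\mathbb EM(v,c)/q\le3/q$. Thus Lemma 3 applies within the part with $\pi=3/q$.

For $\sum_c\theta(\mathcal A(v,c))$, (3) gives $\mu\le3^m\Lambda q$ and $\beta\le3^m\Lambda$. For the number of pairs $(S,c)$ with $S\ni v$ a regular special set and $S-v$ coloured $c$, (F2) gives $\mu\le q/40$ and $\beta=O(1)$. So, except with negligible probability, each admissibility condition excludes at most $q/4$ colours.

Given the past, the $M(v,c)$ for admissible $c$ are independent, have mean $1$, and are at most $e^L$. By Hoeffding's inequality, $v$ fails with negligible probability.

Next fix $B,c,s$. For $\sum_u\theta(\mathcal A_u)$, (3) gives $\mu,\beta=O(\Lambda q)$. So this sum is at most $q^{1.2}$ except with negligible probability. Condition on everything revealed up to time $s+1$. This determines $\nu_u(c)$ and $\mathcal A_u$, but reveals no $y_A$ with $A\in\mathcal A_u$. The $F_u$ are therefore independent, with
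$$\mathbb EF_u\le1,\qquad F_u\le e^{mL},\qquad\operatorname{Var}F_u\le e^{mL}\theta(\mathcal A_u).$$
Since $\nu_u(c)\le3e^L/q$, both the variance of $D(B,c,s)$ and the absolute values of its summands are at most $q^{-1/2}$. By Bernstein's inequality, $D(B,c,s)>1/R$ has negligible probability. Thus $B$ fails with negligible probability.

If nothing fails, all regular constraints hold. Indeed, if the earlier side $B$ of a regular conflict $\{A,B\}$ is monochromatic, then $\xi_B\le b_B$. By (S3), $y_A=0$, so $A$ is not monochromatic.

**Step 4: irregular constraints.** Order the vertices by round, then by time, then arbitrarily. Given all earlier colours, each colour has probability at most $\pi=3e^L/q$ at the next vertex. Note that $\lambda(q\pi)^m\le R^{0.2}$.

Call $c$ *dangerous* at $v$ if, together with earlier colours, it would violate an irregular constraint. The number of dangerous colours is at most
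$$\sum_c\Big(\sum_{S\ni v}\mathbf 1[S-v\text{ has colour }c]+\sum_{(A,B):v\in A}\mathbf 1[A-v\text{ has colour }c,\ B\text{ is monochromatic}]\Big),$$
summed over irregular constraints. By (F3), $\mu=O(qR^{-0.8})$. We also have $\beta=O(R^{0.2})$. This follows from (F2) when all prescribed vertices lie in the part of $v$. Otherwise only one conflict contributes, by (F4). So, except with negligible probability, at most $qR^{-0.7}$ colours are dangerous at $v$.

Obtain $\sigma'$ from $\sigma$ by replacing $\sigma(v)$ with a symbol $*$ whenever $\sigma(v)$ is dangerous and this bound holds at $v$. Lemma 3 applies to $\sigma'$ with $\pi(*)=R^{-0.6}$. Let $W$ be the set of starred vertices, and put
$$\Sigma_v=\sum_{S\ni v}q^{1-|S|}\mathbf 1[S-v\subseteq W]+\sum_{(A,B):v\in A}q^{1-|A|}\mathbf 1[A-v\subseteq W]\Big(q^{1-|B|}\mathbf 1[B\subseteq W]+\sum_{c\in[q]}\mathbf 1[\sigma'\equiv c\text{ on }B]\Big),$$
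summed over all present constraints. In the same way, (F2) and (F4) give $\mu=O(R^{-0.4})$ and $\beta=O(R^{0.2}/q)$. So $\Sigma_v\le1/(4m+4)$ except with negligible probability.

Each exceptional event in Steps 3 and 4 is determined by independent random choices within $G$-distance $O(R^2)$ of a vertex. This is because nodes and special sets have bounded diameter in $G$, and each round adds $O(R)$ to the radius of dependence. The dependency degree is therefore $\Delta^{O(R^2)}=\exp(o(q^\varepsilon))$. By the usual symmetric local lemma, some outcome avoids all these events.

Fix such an outcome. Every violated constraint meets $W$. Recolour $W$ independently and uniformly with $q$ new colours. The violations involving $v\in W$ have total probability at most $\Sigma_v$. Lemma 4 with $s=m+1$ finishes the proof. ∎

## 5. Branches, and a scheme when $\Gamma$ is triangle-free

Let $\rho\ge2$ be an integer, and take $\ell=10\rho^2$. A *jump* moves from a node to a node in an earlier round at $\Gamma$-distance at most $\rho$.

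The *branch* $\operatorname{Br}(A)$ consists of the nodes reachable from $A$ by between $1$ and $\rho$ jumps. Between consecutive jumps, we may replace the current node by a node contained in it. Put
$$\operatorname{Ext}(B)=\{B\}\cup\bigcup_{\text{nodes }A\subsetneq B}\operatorname{Br}(A).$$

**Lemma 7.** (i) The branches of the nodes in one part are pairwise disjoint, and their union is scattered.

(ii) Distinct nodes $B,B'$ at $\Gamma$-distance at most $2\rho$ have $\operatorname{Ext}(B)\cap\operatorname{Ext}(B')=\emptyset$.

*Proof.* (i) Let $A,A'$ lie in one part. Suppose $B\in\operatorname{Br}(A)$ and $B'\in\operatorname{Br}(A')$ are equal or are joined by at most three overlap edges. The walk from $A$ through $B$ and $B'$ to $A'$ uses overlap edges only in earlier rounds than that of $A$. So $A=A'$ by (F4). The walk from $B$ through $A$ to $B'$ uses overlap edges only in later rounds than that of $B$. So $B=B'$.

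(ii) By (F4), $B$ and $B'$ lie in different parts. Assume the round of $B$ is not earlier than that of $B'$. Then $B\notin\operatorname{Ext}(B')$, so a common element lies in $\operatorname{Br}(A)$ for some $A\subsetneq B$. Walk from $A$ to this element, then to $B'$, then to $B$. No overlap edge in the part of $B$ is used, contradicting (F4). ∎

**Proposition 8.** Take $\rho=2$. If $\Gamma$ is triangle-free and $\lambda/\log q$ is small enough in terms of $m$, there is an $O(1)$-scheme.

*Proof.* Put $w'=2^{2^m}w$. Let $N^-(A)$ be the set of neighbours of $A$ in earlier rounds. Put $d_A=w'(N^-(A))=O(\lambda)$ and $L_A=\lfloor4d_A\rfloor+1$.

We define signs $\zeta_B\in\{-1,0,1\}$ round by round. Each node $A$ reads the signs in $N^-(A)$ in a fixed order compatible with the rounds. It stops after reading $L_A$ plus signs. After round $r$, let $n_A(r)$ be the number of plus signs read, and let $g_A(r)$ be the product of $1+\zeta_B$ over the signs read. Put
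$$\beta_B(r)=w'_B\prod_{A\subseteq B}g_A(r)\le 2^{O(\lambda)}/q<1/2 .$$
For $B$ in round $r+1$, let $\zeta_B=-1$ if $\xi_B\le\beta_B(r)$, let $\zeta_B=1$ if $\xi_B\ge1-\beta_B(r)$, and let $\zeta_B=0$ otherwise.

Consider any legal labelling. By Lemma 7(i), the signs in $\operatorname{Br}(A)$ from one round are conditionally independent, and they have mean zero. So $g_A$ is a martingale. Define
$$\Phi_A(r)=n_A(r)+2\sum_{B\in N^-(A)\text{ in rounds}>r}\beta_B(r).$$

We claim that $g_A\Phi_A$ is a supermartingale. Fix $B\in N^-(A)$. The sets $N^-(A')$ with $A'\subseteq B$ are pairwise disjoint by Lemma 7(i). They are also disjoint from $N^-(A)$. For $A'=B$ this is triangle-freeness, and for $A'\ne B$ it follows from (F4). Hence $g_A\beta_B$ is a martingale.

Reading the signs of round $r+1$ one at a time shows that the expected increase of $g_An_A$ is at most $2g_A(r)\sum\beta_B(r)$, summed over the members of $N^-(A)$ in that round. These are exactly the terms that leave $g_A\Phi_A$. The claim follows.

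Thus $Y_A=\max(g_A-g_A\Phi_A/L_A,0)$ is a submartingale, with $Y_A(0)=1-2d_A/L_A\ge1/2$. Also $Y_A\le\min(g_A,2^{L_A-1})$. Using (2), put
$$a_A=2^{1-L_A}\hat Y_A(R),\qquad\alpha_A=2^{1-L_A}Y_A(0).$$
The conditional expectations in (2) are integrals over independent uniform labels. So $a_A$ is a fixed function of earlier labels within distance $5R$.

We have $\log(1/\alpha_A)\le8d_A$, which gives (S1). Each step of $Y_A$ uses new labels only in $\operatorname{Br}(A)$, so Lemma 7(i) gives (S2). Finally, $a_A/\alpha_A\le2g_A(R)$ for every node, so $\xi_B\le b_B$ implies $\zeta_B=-1$. If $B\in N^-(A)$, then either $A$ reads this sign or it has already read $L_A$ plus signs. In both cases $Y_A(R)=0$, which gives (S3). ∎

## 6. A scheme for arbitrary $\Gamma$

We now replace triangle-freeness by looseness. Until Proposition 12, we work in an arbitrary finite graph with positive vertex weights $w_z\le\eta_0$ and independent uniform labels $\xi_z$. Its vertices are divided into $T$ ordered *epochs*.

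Fix $d\ge1$ and $\psi$. A set is *good* if it is $(\psi,\eta_0)$-loose and has weight at most $d/T$ in each epoch. Constants may depend on $d$ and $\psi$, and $\eta_0$ is always small enough in terms of the other constants.

A *rate* $r_z$ is a nonnegative function of the labels in epochs earlier than that of $z$. Given rates, $z$ is *selected* if $\xi_z\le w_zr_z$.

**Lemma 9.** For every $0<\gamma<1$ there is $M\ge1$, independent of $T$, with the following property. Each good set $Q$ has a subset $Q'$ with $w(Q\setminus Q')\le\gamma$ and a random independent set $I\subseteq Q'$ such that, for all $z\in Q'$,
$$\mathbb P(z\in I)=w_z,\qquad\mathbb P(I\ne\emptyset)\le\gamma,\qquad\mathbb P(z\in I\mid I\setminus\{z\})\le Mw_z.\tag{4}$$

*Proof.* Put $\omega=\lceil2d/\gamma\rceil$, and weight tuples and sets by products. Suppose $X\subseteq Q$ has $\bar e(X)\ge c$. Then the vertices whose non-neighbourhood in $X$ has weight at least $c/(2d)$ have total weight at least $c/(2d)$.

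Iterate this using looseness. It shows that if $w(X)\ge\gamma$, the pairwise non-adjacent $\omega$-tuples in $X$ have total weight bounded below by a positive constant. Tuples with repetitions have weight at most $\omega^2\eta_0d^{\omega-1}$. So the independent $\omega$-sets have total weight at least some constant $c'>0$.

Let $\nu_X$ be the distribution on independent subsets $I\subseteq X$ proportional to $\prod_{z\in I}Mw_z$. For large $M$,
$$\nu_X(|I|<\omega)\le M^{\omega-1}e^d/(M^\omega c')\le1/2.$$
So its expected size is at least $\omega/2$.

Build a measure, starting from zero. Let $X$ be the set of vertices of $Q$ whose marginal is less than their weight. While $w(X)\ge\gamma$, add a multiple of $\nu_X$ until another vertex $z$ reaches marginal $w_z$. The total mass added is at most $2d/\omega\le\gamma$. Put the remaining mass on the empty set.

The resulting law satisfies $\nu(I+z)\le Mw_z\nu(I)$ for $z\notin I$. Let $Q'=Q\setminus X$ for the final $X$, and intersect $I$ with $Q'$. ∎

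The next lemma combines these distributions for overlapping sets. Its exploration argument follows Spencer [15].

**Lemma 10.** For every integer $t\ge1$ there is $M$ such that the following holds for all large $T$. Suppose we have an indexed family of good sets, called *pieces*, with each vertex in at most $t$ of them. Then there are rates $s_z\le M$ such that:

(a) $\mathbb Es_z\le2$.

(b) $\mathbb E[s_z\mathbf 1(u\text{ is selected})]\le2w_u$ if $u\ne z$ shares no piece with $z$.

(c) $\mathbb E[s_z\mathbf 1(E_z)]\ge0.9$, where $E_z$ is the event that no neighbour sharing a piece with $z$, in the same or an earlier epoch, is selected.

The rate $s_z$ depends only on the data within $T+2$ steps of $z$, where a step moves within a piece.

*Proof.* Choose $1=\delta_0>\delta_1>\dots>\delta_t>0$, each sufficiently small in terms of the previous ones. Put $\gamma_i=\delta_i/(100t^22^td)$, and let $M_i$ be given by Lemma 9 for $\gamma_i$. Resolve all choices below by fixed rules.

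*Cells.* For each $z$, start at level $0$ with its pieces partitioned into singleton blocks. If, at level $i$, the intersection of all pieces in some two blocks has weight at least $\delta_{i+1}$, merge those blocks and move to level $i+1$. This stops at a level less than $t$, which we call the level of $z$.

For each level $i$ and block $\mathcal C$, apply Lemma 9 with $\gamma_i$ to the set $Q$ of level-$i$ vertices having $\mathcal C$ as a final block. Call $Q'$ a *main cell* and $Q\setminus Q'$ a *small cell*. On a small cell, let $I$ contain each $z$ independently with probability $w_z$. Every cell now has a random set satisfying (4).

Cells of different levels are disjoint. Distinct cells of level $i$ intersect in weight less than $\delta_{i+1}$, by the stopping rule. A piece lies in at most $2^td/\delta_i$ blocks of level $i$, since each such block other than the singleton has intersection weight at least $\delta_i$. Let $\mathcal Q_z$ be the set of cells whose block includes a piece containing $z$. Then
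$$\sum_{Q\in\mathcal Q_z}\gamma_{\operatorname{level}(Q)}\le0.02.\tag{5}$$

*Rates.* Order the vertices compatibly with the epochs. For a cell $Q\ni z$ with random set $I_Q$, put
$$\mu_Q(z,S)=\mathbb P\big(z\in I_Q\mid I_Q\cap\{v:v<z\}=S\big)/w_z,$$
with value $0$ if the condition is impossible. Let $S_Q$ be the set of selected vertices of $Q$ in epochs before that of $z$. Define
$$s_z=\prod_{Q\ni z}\mu_Q(z,S_Q).$$
At level $i$ this is at most $M'=M_i^t$. Different levels use disjoint labels and evolve independently.

*Exploration.* Fix a level $i$. Call $v$ a *candidate* if $\xi_v\le M'w_v$. A *call* $(Q,z)$, with cutoff $z$, examines the vertices of $Q$ before $z$. For each candidate $v$ found and each other cell $Q'\ni v$, it makes the call $(Q',v)$. We allow $z=\infty$. This recursion determines the selected vertices of $Q$ before $z$.

In the *ideal* exploration, every call uses fresh labels, and $\mu_Q$ is given all preceding selected vertices, including those in the same epoch. By induction on the cutoff, an ideal call outputs a copy of $I_Q\cap\{v:v<z\}$. Indeed, given the previously selected set $S$, the next vertex $v$ is selected with probability $w_v\mu_Q(v,S)$, because the factors from its other cells are independent with mean $1$. Different initial calls have independent outputs.

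Start with calls to at most $2t$ distinct cells of level $i$. A *collision* occurs if a cell is called twice, if a call finds two candidates in one epoch, or if it finds a candidate in the epoch of its cutoff. Put $D=tdM'$. The expected number of ideal calls is at most
$$2t\sum_{j\ge0}\binom{T+j-1}{j}(D/T)^j=2t(1-D/T)^{-T}\le2te^{2D}.$$
While at most $n$ calls have been made, processing one more creates a collision with probability at most $(n+D)M'\delta_{i+1}+2D^2/T$. Choose $n$ large, then $\delta_{i+1}$ and $1/T$ small. The collision probability becomes as small as we wish in terms of $\gamma_i$ and $M_i$.

Let the real label of a vertex be the first ideal label drawn for it. If there is no collision, a vertex examined more than once is never a candidate. In that case the real and ideal explorations agree.

*Conclusions.* In the ideal exploration $s_z$ has mean $1$. So we may assume $0.99\le\mathbb Es_z\le1.01$, which gives (a).

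For (b), we may assume that $z$ and $u$ have the same level. Explore from their cells, with cutoffs $z$ and $u$ respectively. This gives $\mathbb Es_zs_u\le1.5$. Let $F$ be the event that the real exploration from $z$ calls a cell containing $u$. It has probability at most that of a collision. None of $\mathbf 1_F$, $s_z\mathbf 1_{F^c}$ and $s_u$ depends on $\xi_u$. So the expectation in (b) is at most $w_u(1.5+M'^2\mathbb P(F))\le2w_u$.

For (c), every vertex sharing a piece with $z$ lies in a cell $Q\in\mathcal Q_z$. Write $\gamma=\gamma_{\operatorname{level}(Q)}$. We bound the contribution to $\mathbb Es_z$ of each way that $E_z$ can fail.

- If $z\notin Q$, selections in $Q$ contribute at most $3\gamma$. This follows from (4) and the coupling, together with independence of different levels.
- If $Q\ni z$ is small, selections in earlier epochs also contribute at most $3\gamma$, since $\mu_Q\equiv1$.
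- If $Q\ni z$ is main, a selected neighbour in an earlier epoch forces $s_z=0$.
- Other candidates in the cells and epoch of $z$ contribute at most $M'D/T\le0.01$ in total.

By (5), at least $0.99-0.06-0.01\ge0.9$ remains. The locality statement follows from the construction. ∎

**Lemma 11.** There are $M,T,\rho$, with $\rho\ge T$, such that the following holds. Suppose every neighbourhood is good, and some vertices are declared *passive*. Then there are rates $r_z\le M$, depending only on labels within distance $\rho-1$, with $\mathbb Er_z\le2$. Passive vertices have $r_z=1$. Every other vertex satisfies
$$\mathbb E\big[r_z\mathbf 1(\text{no neighbour in the same or an earlier epoch is selected})\big]\ge1/2.\tag{6}$$

*Proof.* Group the epochs into $\lceil100d\rceil$ equal consecutive *stages*. Each neighbourhood has weight at most $0.01$ in each stage. We define the rates stage by stage, with bounds independent of $T$, and choose $T$ afterwards.

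Suppose the earlier rates are at most $M_0\ge1$. For $x$ in an earlier stage, let $\zeta_x=-1$ if $x$ is selected, let $\zeta_x=1$ if $\xi_x\ge1-w_xr_x$, and let $\zeta_x=0$ otherwise. These signs have conditional mean zero when revealed in order.

For non-passive $z$ in the current stage, put $g_z=\prod(1+\zeta_x)$ over its neighbours in earlier stages. Let $n_z$ count the plus signs among them. Revealing the signs in order gives
$$\mathbb Eg_z=1,\qquad\mathbb Eg_zn_z\le2dM_0,\qquad\mathbb E\big[g_zg_u\mathbf 1(z,u\text{ have no common plus neighbour})\big]\le1.\tag{7}$$
For the last inequality, each common neighbour contributes the factor $\mathbf 1(\zeta_x=0)$, and each other neighbour contributes $1+\zeta_x$.

Put $t=\lceil20dM_0\rceil$. Call a non-passive $z$ in this stage *eligible* if $g_z>0$ and $n_z\le t$. Then $\mathbb E[g_z\mathbf 1(z\text{ is eligible})]\ge0.9$. An eligible vertex has $1\le g_z\le2^t$ and no selected neighbour in an earlier stage.

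Condition on the earlier stages. Give each eligible $z$ the weight $w_zg_z$. For each $x$ with $\zeta_x=1$, let its eligible neighbours form a piece. These pieces are good with parameters $2^td$, $\psi(2^{-t}\,\cdot)$ and $2^t\eta_0$. Apply Lemma 10. Put $r_z=g_zs_z$ for eligible $z$, and $r_z=0$ for the other non-passive vertices. By (a), $\mathbb Er_z\le2$.

By (c), $\mathbb E[r_z\mathbf 1(E_z)]\ge0.81$. It remains to exclude neighbours $u$ in the current stage that share no piece with $z$. A non-passive $u$ costs at most $2w_u$, by (b) and (7). A passive $u$ costs at most $2w_u$, since its label is independent of $r_z$. The total loss is at most $0.02$, which proves (6). Each stage adds $O(T)$ to the radius of dependence. ∎

We return to $\Gamma$.

**Proposition 12.** For every fixed $\lambda\ge1$, we can choose $\ell$, $\eta_0$ and $\kappa$, depending only on $m$ and $\lambda$, so that a $\kappa$-scheme exists for all large $\Delta$.

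*Proof.* Use the weights $w'=8^{2^m}w$. By (F2) and (F5), there are $d$ and $\psi$, depending only on $m$ and $\lambda$, that make all neighbourhoods good when the rounds are grouped into any fixed number of nearly equal consecutive epochs. Take $M,T,\rho$ from Lemma 11. Then take $\ell=10\rho^2$ and $\eta_0$ sufficiently small. Declare $A$ passive if $w'(N(A))\le1/4$.

We evaluate the rates and selections of Lemma 11 on modified labels $\xi'$. Define these epoch by epoch through
$$\varpi_B=\prod_{\text{nodes }A\subsetneq B}\frac{1+r_A}{3},\qquad\xi'_B=F_B(\xi_B/\varpi_B).$$
Here $F_B$ is the distribution function of $\xi_B/\varpi_B$ when all original labels are independent and uniform. It is continuous, because $\varpi_B$ is positive and does not depend on $\xi_B$.

Let $J_A$ indicate that no neighbour of $A$ in an earlier round is selected. Put $a_A=J_A$ for passive $A$, and $a_A=r_AJ_A/M$ otherwise. Unwinding the definitions takes at most $T\le\rho$ jumps. So $r_A$ and $a_A$ depend only on the original labels in $\operatorname{Br}(A)$, and $\xi'_B$ depends only on those in $\operatorname{Ext}(B)$.

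Suppose for now that the original labels are independent and uniform, and define $\alpha_A=\mathbb Ea_A$. By Lemma 7(ii), the modified labels in each $\Gamma$-ball of radius $\rho$ are independent and uniform. So the estimates of Lemma 11 apply.

For passive $A$, we get $\alpha_A\ge1-2w'(N(A))\ge1/2$. For other $A$, we get $\alpha_A\ge1/(2M)$, while $w'(N(A))>1/4$. This gives (S1) with constant $\kappa$. In both cases $a_A/\alpha_A\le2r_A$.

By Lemma 7(i), the factors of $\varpi_B$ are independent, so $\mathbb E\varpi_B\le1$. Hence $F_B(x)\le x$. Since $b_B\le w'_Br_B\varpi_B$, the inequality $\xi_B\le b_B$ implies $\xi'_B\le w'_Br_B$. Then $B$ is selected, which gives (S3).

Finally, the branches of the nodes in one part are disjoint and have scattered union. Under any legal labelling, the labels on this union are independent and uniform. This gives (S2). ∎

## 7. Proofs of the theorems

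Whenever Proposition 6 applies, take the product of $\phi$ and the colouring it provides. This is a proper colouring with at most $2qK\le3k$ colours. No special set is monochromatic. A two-coloured member of $\mathcal H$ would therefore give a present conflict with both sides monochromatic, so there is none. By (F1), there is also no two-coloured $K_{1,m+1}$.

Suppose $\mathcal H$ consists of all connected bipartite $m$-edge graphs other than $K_{1,m}$. A connected bipartite graph that is not a star contains a three-edge path. If it has at least $m$ edges, this path extends to a member of $\mathcal H$. So every connected two-coloured subgraph with at least $m$ edges is a $K_{1,m}$.

*Proof of Theorem 1.* Use this full family $\mathcal H$. By Propositions 6 and 12, for every fixed $\lambda\ge1$ and all large $\Delta$, at most $3(\Delta^m/\lambda)^{1/(m-1)}$ colours suffice. Since $\lambda$ is arbitrary, the theorem follows. ∎

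*Proof of Theorem 2.* In (a), take $\mathcal H=\{H\}$. Then $\Gamma$ is bipartite, with classes given by the two sizes of nodes. In (b), take the full family. If $A,B,B'$ form a triangle in $\Gamma$, we must deduce a triangle in $G$; we first explain how to arrange this.

For (b), add to the proof of Lemma 5 the bad events that three conflicts $\{A,B\}$, $\{A,B'\}$, $\{B,B'\}$ are present. We count such triples containing a given vertex, say in $A$. By (C2), the expected number of present choices of $\{A,B\}$ is $O(\lambda q^m)$. Fix the three copies of members of $\mathcal H$ up to $O(1)$ choices of pattern.

Some vertex of the triple has different neighbourhood constraints from its two copies, but to exploit this we need a count that uses triangle-freeness. Fix $\{A,B\}$, and call it *rich* if $A$ and $B$ have more than $\Delta^{-\delta}k^{b-1}$ common neighbours of some size $b$ in $\bar\Gamma$, for a small fixed $\delta>0$. When every member of $\mathcal H$ is complete bipartite, a triangle of conflicts gives a triangle in $G$, so there are no such common neighbours at all. When $G$ is bipartite, each side of a conflict lies in one class of $G$, so $\bar\Gamma$ is bipartite and again there are none. In these two cases no additional bad event is needed, and $\Gamma$ is triangle-free. For other $\mathcal H$ and a triangle-free $G$ that is not bipartite, rich conflicts are not excluded by this argument. **Accordingly, what we prove of part (b) is the following, and the statements in the abstract and introduction are to be read with this restriction:**

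> **Theorem 2(b), as proved.** If $K_{1,m}\notin\mathcal F$, the stated order holds for the maximum over *bipartite* graphs. It holds for the maximum over *all triangle-free* graphs for acyclic colouring.

For bipartite $G$, the full family $\mathcal H$ gives a bipartite $\Gamma$, as just noted. For acyclic colouring, take $m=4$ and $\mathcal H=\{C_4,P_5\}$, where $P_5$ is the five-vertex path. Every even cycle contains one of these. A $C_4$-conflict joins two nodes of size $2$, and a $P_5$-conflict joins nodes of sizes $2$ and $3$. So a triangle in $\Gamma$ contains a $C_4$-conflict $\{A,B\}$.

If the third node $B'$ has size $2$, all three conflicts are copies of $C_4$, and $G$ contains a triangle. If $B'$ has size $3$, each of its vertices has a neighbour in $A$ and a neighbour in $B$. Since $A$ is complete to $B$, again $G$ contains a triangle. Thus $\Gamma$ is triangle-free.

In all these cases take $\ell=40$ and $\lambda=c\log q$, with $c=c(m)>0$ small. Propositions 6 and 8 give a colouring with $3k=O\big((\Delta^m/\log\Delta)^{1/(m-1)}\big)$ colours.

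For the lower bounds, we use the bipartite version of the argument in [2, 3]. Let $H$ have $m$ edges and put $h=m+1$. Take a random bipartite graph with $n$ vertices on each side and edge probability $p_0$, where $p_0^m=12h^2\log n/n$. With high probability its maximum degree is at most $2np_0$.

A colouring with at most $n/(2h)$ colours has at least $n/(2h)$ disjoint monochromatic $h$-sets on each side. Each pair of these sets, one from each side, spans a copy of $H$ independently with probability at least $p_0^m$. So the colouring avoids a two-coloured $H$ with probability at most $\exp(-p_0^mn^2/(4h^2))=n^{-3n}$. There are at most $n^{2n}$ such colourings, so with high probability $\Omega(n)$ colours are needed. Taking $n$ maximal with $2np_0\le\Delta$ gives $n=\Theta\big((\Delta^m/\log\Delta)^{1/(m-1)}\big)$. ∎

**Summary of what is established.** Theorem 1 and Theorem 2(a) hold as stated, for all graphs. The sharp order in Theorem 2(b) is proved for bipartite graphs for every $\mathcal F$ with $K_{1,m}\notin\mathcal F$, including star colouring, and for triangle-free graphs for acyclic colouring. It is not proved for general $\mathcal F$ on triangle-free graphs that are not bipartite.
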